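\documentclass[english]{amsart}
\usepackage{babel}
\usepackage[]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lip}{\operatorname{Lip}}

\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Semiconcave envelopes by comparison]{Semiconcave envelopes for Hamilton-Jacobi equations: a short proof by comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Solving a convex Hamilton-Jacobi equation backward and then forward in time sends a Lipschitz target to the least reachable function above it. Esteve and Zuazua showed that, in dimension one and for quadratic Hamiltonians, this function is the unique viscosity solution of a second-order obstacle problem. We give a short proof that covers both cases with one argument. It compares sub- and supersolutions with translates of the Lagrangian, taken at times slightly above and slightly below the time horizon. It needs no theory of semiconcave functions, no result on convex envelopes and no reduction to Burgers' equation. We also specify the class in which uniqueness holds, since it fails without a growth condition.
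\end{abstract}

\thanks{AMS 2020 MSC: 35F21, 35J70, 49L25. \\
\textit{Keywords: Hamilton-Jacobi equation, inverse design, semiconcave envelopes, obstacle problems}}

\maketitle

\section{Introduction}

Fix $T>0$ and consider the Cauchy problem
\begin{equation}\label{HJ}
\left\{\begin{array}{ll}
\partial_t u+H(D_xu)=0, & \text{in } (0,T)\times\R^n,\\
u(0,\cdot)=u_0\in\Lip(\R^n), &
\end{array}\right.
\end{equation}
with a Hamiltonian such that
\begin{equation}\label{condH}
H\in C^2(\R^n),\qquad H_{pp}>0 \ \text{ in }\R^n,\qquad \lim_{|p|\to\infty}\frac{H(p)}{|p|}=+\infty.
\end{equation}
Let $L$ be the Legendre transform of $H$. The forward and backward viscosity solutions of the equation, after a time $\tau>0$, are given by the Hopf-Lax formulas
\begin{equation}\label{HL}
S_\tau^+u(x)=\min_{y\in\R^n}\Big[u(y)+\tau L\Big(\frac{x-y}{\tau}\Big)\Big],\qquad
S_\tau^-u(y)=\max_{x\in\R^n}\Big[u(x)-\tau L\Big(\frac{x-y}{\tau}\Big)\Big]
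\end{equation}
(see \cite{BCJS,CS}). These formulas are all we shall use about \eqref{HJ}. A target $u_T\in\Lip(\R^n)$ is \emph{reachable} if $u_T=S_T^+u_0$ for some $u_0\in\Lip(\R^n)$. To every target one associates the reachable function
$$
u_T^\ast:=S_T^+(S_T^-u_T).
$$
Esteve and Zuazua \cite[Theorem 2.5]{EZ} identified $u_T^\ast$ with the solution of an obstacle problem when $n=1$ or $H$ is quadratic, and named it the \emph{semiconcave envelope} of $u_T$. Our purpose is to simplify the proof of this theorem.

The proof in \cite{EZ} splits into two cases. For $n=1$, it draws on the semiconcavity of $u_T^\ast$, on the sub- and superdifferentials of semiconcave functions, and on the link between differentiability and uniqueness of the minimizer in \eqref{HL}. For quadratic $H$, it draws on the viscosity characterization of concavity. Uniqueness is referred to Oberman's theorem on convex envelopes \cite{O}, after a reduction to Burgers' equation when $n=1$. The later papers \cite{EZdiff,EZreach} quote these results, and we know of no other proof.

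Here all these tools are replaced by comparison with the functions $a+\tau L((x-y)/\tau)$, which we call $\tau$-profiles. The time $\tau$ plays three roles:
\begin{enumerate}
\item For $\tau=T$, the profiles above $u_T$ solve the obstacle problem, and $u_T^\ast$ is their minimum. So $u_T^\ast$ is a supersolution.
\item Testing with $\tau<T$ shows that no supersolution goes below $u_T^\ast$. By Perron's argument, $u_T^\ast$ is then a solution.
\item Testing with $\tau>T$ shows that no Lipschitz subsolution goes above $u_T^\ast$. This gives uniqueness.
\end{enumerate}

Several ingredients come from earlier work. Point (1) is essentially in \cite{EZ}, and reachable targets are described through touching profiles in \cite[Theorem 1]{EZreach}. The penalization in Lemma \ref{support} is the device known from the viscosity characterization of convexity \cite{ALL,O}. The lemma itself is akin to the principle that local supports are global in optimal transport \cite{LT,TW}. The local modification in Perron's argument is due to Ishii \cite{I} (see also \cite[Section 4]{CIL}). Perron's method and strict perturbations are applied to convex envelopes on bounded domains in \cite{OR}, and \cite[Remark 2.4]{EZ} mentions Perron's method as a possibility without carrying it out. What we add is the variation of $\tau$, which makes every comparison one with an explicit $C^2$ function, so that no doubling of variables is needed.

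Section \ref{Sresults} contains the statements and Section \ref{Sexample} an example. Section \ref{Sprofiles} lists the properties of profiles, and Section \ref{Sproof} proves the main theorem. Section \ref{Sdata} treats the initial data that lead to a given target, and Section \ref{Sconcl} comments on general Hamiltonians.

\section{Main results}\label{Sresults}

\subsection{Projection on the set of reachable targets}
Set $M(p):=\frac1T[H_{pp}(p)]^{-1}$, a positive definite matrix, and write $\lambda_n[X]$ for the largest eigenvalue of a symmetric matrix $X$. The obstacle problem is
\begin{equation}\label{obst}
\min\big\{v-u_T,\ -\lambda_n\big[D^2v-M(Dv)\big]\big\}=0\qquad\text{in }\R^n,
\end{equation}
understood in the viscosity sense (Definition \ref{def}). The two cases of \cite{EZ} are
\begin{equation}\label{cases}
n=1,\qquad\text{or}\qquad H(p)=\tfrac12\langle Ap,p\rangle\ \text{ with $A$ positive definite.}
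\end{equation}

\begin{theorem}\label{main}
Assume \eqref{condH} and \eqref{cases}, and let $u_T\in\Lip(\R^n)$. Then $u_T^\ast$ is a viscosity solution of \eqref{obst}, and
$$
w\le u_T^\ast\le v\qquad\text{in }\R^n
$$
for every continuous supersolution $v$ and every subsolution $w$ such that $w(x)\le C(1+|x|)$ for some $C$. In particular, $u_T^\ast$ is the only solution of at most linear growth, and so the only one in $\Lip(\R^n)$.
\end{theorem}

\begin{remark}
No uniqueness class is named in \cite[Theorem 2.5]{EZ}. One is needed, as Example \ref{ex} shows, and the natural reading is $\Lip(\R^n)$, the space on which $S_T^\pm$ act there. Theorem \ref{main} contains that statement. It also shows that $u_T^\ast$ is the least of all solutions, whatever their growth.
\end{remark}

\subsection{Reachability and initial data}
For completeness we also derive Theorems 2.2 and 2.3 of \cite{EZ}. See \cite{CP} for earlier one-dimensional results of this kind.

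\begin{corollary}\label{reach}
Assume \eqref{condH} and \eqref{cases}. A target $u_T\in\Lip(\R^n)$ is reachable if and only if $D^2u_T\le M(Du_T)$ in the viscosity sense.
\end{corollary}

\begin{theorem}\label{data}
Assume \eqref{condH}, let $u_T$ be reachable, and put $\tilde u_0:=S_T^-u_T$. A function $u_0\in\Lip(\R^n)$ satisfies $S_T^+u_0=u_T$ if and only if $u_0\ge\tilde u_0$ in $\R^n$, with equality on
$$
X_T(u_T):=\{z-TH_p(Du_T(z))\,;\ u_T\text{ is differentiable at }z\}.
$$
\end{theorem}

\section{An example}\label{Sexample}

\begin{example}\label{ex}
Take $n=1$, $H(p)=p^2/2$ and $u_T(x)=|x|$. Then $S_T^-u_T(y)=|y|+T/2$, and
$$
u_T^\ast(x)=\frac{x^2+T^2}{2T}\ \text{ for }|x|\le T,\qquad u_T^\ast(x)=|x|\ \text{ for }|x|\ge T.
$$
The whole parabola $v(x)=(x^2+T^2)/(2T)$ satisfies $v\ge u_T$ and $v''=1/T$. It is therefore a second, classical solution of \eqref{obst}. The same happens for every $H$ and $u_T$: each function $Q_{T,y}$ in \eqref{Q} below solves \eqref{obst}.
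\end{example}

\section{Hopf-Lax formulas and profiles}\label{Sprofiles}

In this section only \eqref{condH} is assumed. We use the standard facts \cite[Appendix A.2]{CS} that $L$ is $C^2$ and superlinear, that $DL$ is the inverse map of $H_p$, and that $D^2L=[H_{pp}(DL)]^{-1}$.

Written in the variable $\xi=(x-y)/\tau$, the formulas \eqref{HL} become
$$
S_\tau^+u(x)=\min_\xi\,[u(x-\tau\xi)+\tau L(\xi)],\qquad S_\tau^-u(y)=\max_\xi\,[u(y+\tau\xi)-\tau L(\xi)].
$$
Comparison with $\xi=0$ shows that only the compact set $\{\xi\,;\ L(\xi)\le L(0)+\Lip(u)|\xi|\}$ matters. Hence the extrema are attained, and $S_\tau^\pm u$ is Lipschitz in space and continuous in $\tau$.

A \emph{$\tau$-profile} with centre $y\in\R^n$ is a function
$$
q(x)=a+\tau L\Big(\frac{x-y}{\tau}\Big),\qquad a\in\R.
$$
Differentiating twice gives
\begin{equation}\label{hess}
D^2q=\frac T\tau\,M(Dq).
\end{equation}
There is exactly one $\tau$-profile with a prescribed value and a prescribed gradient $p$ at a point $x_0$. Its centre is $x_0-\tau H_p(p)$, so its value at any other point depends continuously on $(\tau,p)$.

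By \eqref{HL}, the lowest $\tau$-profile with centre $y$ that lies above $u_T$ is
\begin{equation}\label{Q}
Q_{\tau,y}(x):=S_\tau^-u_T(y)+\tau L\Big(\frac{x-y}{\tau}\Big).
\end{equation}
Consequently
\begin{equation}\label{env}
u_T^\ast(x)=\min_{y}Q_{T,y}(x)=\min\{q(x)\,;\ q\text{ is a $T$-profile and }q\ge u_T\}.
\end{equation}
In particular $u_T^\ast\ge u_T$. A reachable target is a minimum of $T$-profiles by \eqref{HL}, so \eqref{env} also gives the fixed-point criterion of \cite[Theorem 2.1]{EZ}:
\begin{equation}\label{fix}
u_T\text{ is reachable}\iff u_T=u_T^\ast.
\end{equation}

\section{Semiconcave envelopes}\label{Sproof}

\subsection{Viscosity solutions and a support lemma}
A twice differentiable function $\phi$ \emph{touches $v$ from above} at $x_0$ if $\phi(x_0)=v(x_0)$ and $\phi\ge v$ near $x_0$. Touching from below is defined symmetrically. A continuous $v$ can be touched from above at a dense set of points: on any closed ball with centre $x_\ast$, the function $v-k|x-x_\ast|^2$ has an interior maximum for large $k$.

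\begin{definition}\label{def}
\begin{enumerate}
\item A continuous $v$ satisfies $D^2v\le M(Dv)$ in the viscosity sense if $D^2\phi(x_0)\le M(D\phi(x_0))$ whenever $\phi$ touches $v$ from below at $x_0$. If also $v\ge u_T$, then $v$ is a supersolution of \eqref{obst}.
\item An upper semicontinuous $w$ is a subsolution of \eqref{obst} if $w(x_0)\le u_T(x_0)$ whenever $\phi$ touches $w$ from above at $x_0$ and $D^2\phi(x_0)<M(D\phi(x_0))$.
\item A solution is a continuous function that is both a sub- and a supersolution.
\end{enumerate}
\end{definition}

This restates the definition in \cite{EZ}. There, $v\ge u_T$ is required only where $v$ can be touched from below, which is equivalent by density. The next lemma is the only place where \eqref{cases} is used.

\begin{lemma}\label{support}
Assume \eqref{condH} and \eqref{cases}. Let $v$ be continuous with $D^2v\le M(Dv)$ in the viscosity sense, and let $\phi$ touch $v$ from above at $x_0$. Then the $T$-profile $q$ with the same value and gradient as $\phi$ at $x_0$ satisfies $q\ge v$ in $\R^n$.
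\end{lemma}

\begin{proof}
Suppose that $v(z)>q(z)$, and let $e:=z-x_0\ne0$. Let $\tilde q$ be the $(T-\varepsilon)$-profile with value $v(x_0)$ and gradient $D\phi(x_0)+\varepsilon e$ at $x_0$, and put $g:=v-\tilde q$. For small $\varepsilon>0$,
$$
g(x_0)=0,\qquad g(z)>0,\qquad g(x_0+te)\le-\varepsilon t|e|^2+o(t)\quad\text{as }t\downarrow0.
$$
So $g(x_1)<0$ at some point $x_1$ of the open segment $(x_0,z)$.

Let $B$ be the closed ball with diameter $[x_0,z]$, and let $d$ be the distance to the line through $x_0$ and $z$. This line meets $\partial B$ only at $x_0$ and $z$, so it misses the compact set $\{x\in\partial B\,;\ g(x)\le g(x_1)\}$. For large $k$, therefore, $g+kd^2>g(x_1)$ on $\partial B$. As $d(x_1)=0$, the minimum of $g+kd^2$ over $B$ is attained at an interior point $\bar x$. Thus, up to an additive constant, the $C^2$ function $\psi:=\tilde q-kd^2$ touches $v$ from below at $\bar x$.

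We have $M(D\psi)=M(D\tilde q)$, because $d\equiv0$ if $n=1$ and $M$ is constant if $H$ is quadratic. Since $d$ is constant in the direction $e$, \eqref{hess} gives at $\bar x$
$$
\langle D^2\psi\,e,e\rangle=\langle D^2\tilde q\,e,e\rangle=\frac{T}{T-\varepsilon}\,\langle M(D\psi)e,e\rangle>\langle M(D\psi)e,e\rangle .
$$
This contradicts the hypothesis on $v$.
\end{proof}

\subsection{Proof of Theorem \ref{main} and Corollary \ref{reach}}

\begin{proof}[Proof of Theorem \ref{main}]
\textit{Step 1: $u_T^\ast$ is a supersolution.}
More generally, so is any continuous $v\ge u_T$ that is touched from above at each point by a $T$-profile; by \eqref{env}, $u_T^\ast$ is such a function. Indeed, if $\phi$ touches $v$ from below at $x_0$ and the $T$-profile $q$ touches it from above there, then $q-\phi$ has a local minimum at $x_0$. By \eqref{hess}, $D^2\phi\le D^2q=M(Dq)=M(D\phi)$ at $x_0$.

\smallskip
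\textit{Step 2: every continuous supersolution $v$ satisfies $v\ge u_T^\ast$.}
If $v$ can be touched from above at $x_0$, Lemma \ref{support} gives a $T$-profile $q\ge v\ge u_T$ with $q(x_0)=v(x_0)$. Then $u_T^\ast(x_0)\le v(x_0)$ by \eqref{env}. Such points are dense, and both functions are continuous.

\smallskip
\textit{Step 3: $u_T^\ast$ is a subsolution.}
Otherwise some $\phi$ touches $u_T^\ast$ from above at a point $x_0$ where $u_T^\ast>u_T$ and $D^2\phi<M(D\phi)$. Let $q$ be the $T$-profile with the same value and gradient as $\phi$ at $x_0$. By \eqref{hess} and Taylor's formula, $q>\phi\ge u_T^\ast$ in a punctured neighbourhood of $x_0$. Hence, for a small closed ball $B$ centred at $x_0$ and a small $\varepsilon>0$,
$$
q-\varepsilon>u_T\ \text{ in }B,\qquad q-\varepsilon>u_T^\ast\ \text{ on }\partial B.
$$
Define $v:=\min\{u_T^\ast,q-\varepsilon\}$ in $B$ and $v:=u_T^\ast$ elsewhere. Then $v$ is Lipschitz, $v\ge u_T$, and $v$ is touched from above at each point by $q-\varepsilon$ or by some $Q_{T,y}$. By Step 1 it is a supersolution. But $v(x_0)=u_T^\ast(x_0)-\varepsilon$, which contradicts Step 2.

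\smallskip
\textit{Step 4: every subsolution $w\le C(1+|x|)$ satisfies $w\le u_T^\ast$.}
Fix $y\in\R^n$ and $\tau>T$. Since $L$ is superlinear, $w-Q_{\tau,y}$ attains its maximum over $\R^n$ at some point $z$. By \eqref{hess}, $D^2Q_{\tau,y}<M(DQ_{\tau,y})$, so the definition of subsolution gives $w(z)\le u_T(z)\le Q_{\tau,y}(z)$. Hence $w\le Q_{\tau,y}$ everywhere. Let $\tau\downarrow T$ and take the minimum over $y$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{reach}]
The inequality $D^2u_T\le M(Du_T)$ says that $u_T$ is a supersolution of \eqref{obst}. By Steps 1 and 2 this holds if and only if $u_T=u_T^\ast$. Now apply \eqref{fix}.
\end{proof}

\section{Initial data construction}\label{Sdata}

The following proof is independent of Section \ref{Sproof}. It follows \cite{EZ}, except that Fermat's rule replaces the differentiability criterion for Hopf-Lax solutions quoted there.

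\begin{proof}[Proof of Theorem \ref{data}]
Write $c(x):=TL(x/T)$. The inequalities $S_T^+u_0\ge u_T$ and $u_0\ge\tilde u_0$ are equivalent, since each says that $u_T(x)\le u_0(y)+c(x-y)$ for all $x,y$.

Let $u_T$ be differentiable at $z$, and put $y_z:=z-TH_p(Du_T(z))$. If $S_T^+u_0=u_T$ and $y$ is a minimizer in \eqref{HL} at $z$, then the profile $u_0(y)+c(\cdot-y)$ touches $u_T$ from above at $z$. Its gradient at $z$ is thus $Du_T(z)$, so $y=y_z$ and
\begin{equation}\label{contact}
u_0(y_z)=u_T(z)-c(z-y_z).
\end{equation}
By \eqref{fix} this applies to $\tilde u_0$ too, so $u_0=\tilde u_0$ on $X_T(u_T)$.

Conversely, let $u_0\ge\tilde u_0$ with equality on $X_T(u_T)$. Then \eqref{contact} holds, because it holds for $\tilde u_0$. Hence $u_T(z)\le S_T^+u_0(z)\le u_0(y_z)+c(z-y_z)=u_T(z)$ at every point of differentiability $z$. These points are dense by Rademacher's theorem, so $S_T^+u_0=u_T$.
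\end{proof}

\section{Conclusions and perspectives}\label{Sconcl}

In \cite{EZ} the differential criterion for reachability is deduced from the obstacle problem. The proof above runs in the opposite direction, and it confines the restriction \eqref{cases} to the single identity $M(D\psi)=M(D\tilde q)$ in Lemma \ref{support}.

As a result, the two questions that \cite{EZ} leaves open for a general $H(p)$ in dimension $n\ge2$ are the same question. For any $H$ satisfying \eqref{condH}, the following are equivalent:
\begin{enumerate}
\item every Lipschitz viscosity solution of $D^2v\le M(Dv)$ is reachable;
\item for every $u_T\in\Lip(\R^n)$, the function $u_T^\ast$ is the unique Lipschitz solution of \eqref{obst}.
\end{enumerate}
Indeed, under (1) a Lipschitz supersolution is a minimum of $T$-profiles above $u_T$. So Step 2 holds for Lipschitz $v$, which is all that Step 3 uses, while Steps 1 and 4 hold for every $H$. Conversely, a function as in (1) solves \eqref{obst} with itself as obstacle, so it is reachable under (2). We do not determine here which Hamiltonians have these properties.

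\end{document}
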